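# Sharp intermittency for diffusion in the curl of the planar Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_L$ be the Jacobian matrix of the harmonic coordinates for Brownian motion advected by the curl of the planar Gaussian free field with infrared cutoff $L$. Let $\lambda_L$ be the effective diffusivity. For every Péclet number and every $p\ge1$ we prove $\mathbb E|F_L|^{2p}\asymp\lambda_L^{p(p+1)/2}$. We also prove that $|F_L|$ is asymptotically log-normal and that $\mathbb E|\det F_L|=1$. For the expected particle position we prove the lower bound with exponent $p(p+1)/2$ predicted by Morfe, Otto and Wagner.

## 1. Introduction

### Setting

Let $\psi_L$ be the centered stationary Gaussian field on $\mathbb R^2$ with
$$\mathbb E\,\psi_L(x)\psi_L(0)=\varepsilon^2\int_{1/L<|\kappa|\le1}e^{i\kappa\cdot x}\frac{d\kappa}{2\pi|\kappa|^2}.$$
These fields are coupled by Fourier truncation, and $\psi_\infty$ is defined modulo constants. Let $J$ be the rotation by $\pi/2$, and set $a=1+\psi_LJ$ and $b=-J\nabla\psi_L$. Then $\nabla\cdot a\nabla=\Delta+b\cdot\nabla$ generates $dX=b(X)dt+\sqrt2\,dW$.

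For $L<\infty$, define $F_L$ by requiring that $F_Le$ be the stationary square-integrable gradient with mean $e$ and $\nabla\cdot aF_Le=0$. For $L=\infty$, let $\bar X_t(x)$ be the average over $W$ of the diffusion started at $x$. Put
$$\lambda_L=\tfrac12\mathbb E|F_L|^2,\qquad \lambda(r)=\sqrt{1+\varepsilon^2\ln r},\qquad \gamma(z)=\tfrac12z(z+1).$$
It is known that $\lambda_L\asymp\lambda(L)$ [CMOW].

### Previous results

Otto and Wagner [OW] proved, for $\alpha<\frac12$, $\varepsilon\ll1$ and $\lambda_L\gg1$, that
$$\mathbb E|\det F_L|\lesssim\varepsilon\lambda_L+1,\qquad \mathbb E\big[|F_L|^2;\ |F_L|^2\le\lambda_L^{\alpha}\,\mathbb E|F_L|^2\big]\ll\mathbb E|F_L|^2,\tag{1.1}$$
with analogues for $\nabla\bar X_t$.

Morfe, Otto and Wagner [MOW2] approximated $\nabla \bar X_t$ in $L^2$, with relative error $O(\varepsilon)$, by a geometric Brownian motion on $SL(2)$. The $2p$-th moment of that process has exponent $\gamma(p)$. For $\bar X$ itself they proved (1.2) below with the smaller exponent $1+\frac32(p-1)$, assuming $\varepsilon^2\lambda(1+|x|^2)\ll1$. They expected that this could be improved to $\gamma(p)$. Kuzgun, Otto and Wagner [KOW] treat the process on $SL(n)$, and note that they cannot transfer its higher moments to the diffusion.

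Armstrong, Bou-Rabee and Kuusi [ABK] proved quantitative homogenization and a quenched invariance principle at every Péclet number, for a different ultraviolet cutoff.

### New results

Fix any $\varepsilon_0<\infty$ and let $0<\varepsilon\le\varepsilon_0$. Constants depend only on $\varepsilon_0$ and $p$. Write $Q_r(x)$ for the square of side $r$ centered at $x$, $Q_r=Q_r(0)$, and $(g)_Q$ for the mean of $g$ over $Q$.

**Theorem A.** Let $1<L<\infty$.

(a) For all real $p\ge1$ and $r\ge1$,
$$\mathbb E|F_L|^{2p}\asymp\lambda(L)^{p(p+1)/2},\qquad \mathbb E|(F_L)_{Q_r}|^{2p}\asymp\Big(\frac{\lambda(L)}{\lambda(r\wedge L)}\Big)^{p(p+1)/2}.$$

(b) Let $\mathbb P_0=\mathbb P$ and $\mathbb P_1=|F_L(0)|^2\,\mathbb P/(2\lambda_L)$. Suppose $\tau:=\ln\lambda(L)\to\infty$, for instance because $\varepsilon$ is fixed and $L\to\infty$. Then for $p\in\{0,1\}$,
$$\frac{\ln|F_L(0)|^2-(p+\frac12)\tau}{\sqrt\tau}\ \Longrightarrow\ N(0,1)\quad\text{under }\mathbb P_p .$$

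(c) $\det F_L\ge0$ almost surely, and $\mathbb E|\det F_L|=1$.

**Theorem B.** Let $p\ge1$, $T\ge1$, $x\ne0$, and let $I$ be $(0,T)$ or $(T,2T)$. Then
$$\mathbb E\Big(\frac1T\int_I\frac{|\bar X_t(x)-\bar X_t(0)|^2}{|x|^2}dt\Big)^p\ge c\max\Big\{1,\frac{\lambda(T)}{\lambda(1+|x|^2)}\Big\}^{p(p+1)/2}.\tag{1.2}$$
Also $\mathbb E\big(\frac1T\int_I|\nabla\bar X_t|^2dt\big)^p\ge c\,\lambda(T)^{p(p+1)/2}$.

Thus $|F_L|^2$ is typically $\lambda_L^{1/2+o(1)}$, while its mean is carried by values $\lambda_L^{3/2+o(1)}$. In particular, the second statement of (1.1) holds at every fixed $\varepsilon$, and it fails for $\alpha>\frac12$. An $L^2$ approximation with error $O(\varepsilon)$ can give (b) only in regimes where $\varepsilon\to0$.

Theorem B confirms the prediction of [MOW2] in dimension two, with no smallness assumption. I do not prove a matching upper bound for $\bar X$, and I do not treat higher dimensions.

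### Method

Averages of a stationary gradient over dyadic squares form a martingale under subdivision. We compute its quadratic variation from an expansion of the exact solution (§§5–6). The expansion holds on events that are stable under Cameron–Martin shifts (§4). These events remain likely when $\mathbb P$ is weighted by any power of the energy (§7), and this gives access to higher moments.

Section 3 uses a variational principle of the type in [FP] and adapts the coarse-graining argument of Armstrong and Kuusi [AK]. As in [ABK], we split the field into a homogenized part and a small perturbation. Section 5 uses Tartar's oscillating test functions. Part (c) adapts Kneser's argument, as in [AN].

Besides textbook Gaussian, ergodic and PDE theory, we use two cited results.

**(I)** ([CMOW]; in this form [MOW1, Prop. 1.1 and §3] and [OW, Thm. 3.1].) There is $\varepsilon_*>0$ with the following property. For $\varepsilon\le\varepsilon_*$, $L'<\infty$ and $|e|=1$, there are fields $\tilde\phi,\tilde\sigma,f$, jointly stationary with $\psi_{L'}$, such that
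$$(1+\psi_{L'}J)(e+\nabla\tilde\phi)=\lambda(L')e+J\nabla\tilde\sigma+f,$$
$$\mathbb E|e+\nabla\tilde\phi|^2+\mathbb E|f|^2\le C\lambda(L'),\qquad\mathbb E\tilde\phi^4\le CL'^4,\qquad \mathbb E\tilde\sigma^2\le CL'^2 .$$

**(II)** ([HW].) A nonconstant planar solution of $\Delta u+b\cdot\nabla u=0$ with bounded $b$ has isolated critical points. At a critical point $x_0$, the function $u-u(x_0)$ is asymptotic to a nonzero homogeneous harmonic polynomial of degree at least 2.

### Notation

A *solution* means a solution of $\nabla\cdot a\nabla u=0$. Fix an even smooth probability density $\eta$, supported in $Q_1$ and positive on $\overline{Q_{1/2}}$. Put
$$\eta_\rho=\rho^{-2}\eta(\cdot/\rho),\qquad [g]_\rho=\eta_\rho*g,\qquad \langle g\rangle_\rho(x)=(|g|^2)_{Q_\rho(x)}^{1/2}.$$

We often use the following div–curl estimate. If $\nabla\cdot j=0$ in a square $Q$ containing the $\rho$-neighbourhood of $\operatorname{supp}\zeta$, then
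$$\Big|\int\zeta\,\big(\nabla v\cdot j-[\nabla v]_\rho\cdot[j]_\rho\big)\Big|\le C\rho\|\nabla\zeta\|_\infty\|\nabla v\|_{L^2(Q)}\|j\|_{L^2(Q)}.\tag{1.3}$$
To see this, write $j=J\nabla w$ and move the derivatives of $v-[v]_\rho$ and $w-[w]_\rho$ onto $\zeta$.

## 2. Gaussian preliminaries

Until §8, let $L\in(1,\infty]$ and $\psi=\psi_L$. Let $\Omega$ be the Hilbert space of functions $g$, modulo constants, whose gradient has spectrum in $\{1/L\le|\kappa|\le1\}$ and for which
$$\|g\|_{(r)}^2=\frac1{2\pi\varepsilon^2}\int|\nabla g|^2\,(1+|x|/r)^{-4}dx<\infty .$$
The law of $\psi$ is a Gaussian measure on $\Omega$. These norms increase in $r$ and are dominated by its Cameron–Martin norm.

Let $\mathrm{Lip}_r$ be the set of mean-zero random variables that are 1-Lipschitz for $\|\cdot\|_{(r)}$, and let $\mathrm{dist}_r$ be the corresponding distance. Gaussian concentration gives
$$\mathbb P(Y>t)\le e^{-t^2/2}\qquad(Y\in\mathrm{Lip}_r,\ t\ge0).\tag{2.1}$$
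Summing the weights gives, for $r\le R$,
$$\sup_{x\in Q_R}\|g(x+\cdot)\|_{(R)}^2+\sum_{x\in r\mathbb Z^2\cap Q_R}\|g(x+\cdot)\|_{(r)}^2\le C\|g\|_{(R)}^2.\tag{2.2}$$
For $R\ge2$ and $1\le L'\le R\wedge L$, the variables
$$\frac{\sup_{Q_{2R}}|\psi_{L'}|}{\varepsilon\ln R},\qquad\frac{\operatorname{osc}_{Q_R}(\psi-\psi_{L'})+L'\sup_{Q_R}|\nabla(\psi-\psi_{L'})|}{\varepsilon\ln(2R/L')}\tag{2.3}$$
have uniformly bounded moments of every order. This follows from a union bound over squares of side $1$ and $L'$ respectively.

For $s\in\{1,2,4,\dots\}$, let $g^s$ be obtained from $g$ by the Fourier multiplier $\varphi(s\kappa)$. Here $\varphi$ is smooth and radial, equals 1 for $|\kappa|\le1$, and vanishes for $|\kappa|\ge2$. Thus $g^1=g$, and $g^s$ is constant when $s>2L$. Set
$$D_sg=|g^s-g^{2s}|+s|\nabla g^s|.$$

**Lemma 2.1.** Let $s\le d\le R$ and $R\ge2$. Let $Q$ range over the squares of a grid of side $d$ that meet $Q_R$. Then
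$$\sum_Q\Big(\sup_Q|g-g^s|^2+(\operatorname{osc}_Qg)^2\Big)\le C\varepsilon^2(\ln R)^2\|g\|_{(R)}^2,\tag{2.4}$$
$$\sum_{s\le R}\sup_{Q_R}(D_sg)^2\le C\varepsilon^2\|g\|^2_{(R)}.\tag{2.5}$$

*Proof.* Both terms of $D_sg$ have the form $s^{-1}|\Theta(\cdot/s)*\nabla g|$, where $\hat\Theta$ is smooth and supported in $\{|\kappa|\le2\}$. By Cauchy–Schwarz,
$$D_sg(x)^2\le C\int(1+|x-y|/s)^{-10}|\nabla g(y)|^2dy.$$
Hence $\sum_Q\sup_Q(D_sg)^2\le C\varepsilon^2\|g\|_{(R)}^2$. Telescoping over dyadic $s\le d$ gives (2.4).

For (2.5), the part of $\nabla g$ outside $Q_{2R}$ contributes at most $C\varepsilon(s/R)\|g\|_{(R)}$ to $D_sg$ on $Q_R$. The inner part $G=1_{Q_{2R}}\nabla g$ contributes at most
$$Cs\int_{|\kappa|\le2/s}|\hat G|\le C\sum_{s'\ge s}\frac s{s'}\|\hat G\|_{L^2(1/s'<|\kappa|\le2/s')}.$$
Apply Young's inequality for sequences and Plancherel's theorem. ∎

## 3. Homogenization just above the cutoff

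For pairs of vectors $X=(X_1,X_2)$ define
$$|X|_\psi^2=|X_1|^2+|X_2-\psi JX_1|^2,\qquad\{X,X'\}=X_1\cdot X_2'+X_2\cdot X_1'.$$
Let $X\mapsto X^*$ be the linear isometry that exchanges $X_1$ and $X_2-\psi JX_1$. Direct computation gives
$$(X^*,X')_\psi=\{X,X'\},\qquad |(1\pm\psi J)X_1\mp X_2|^2=|X|_\psi^2\mp\{X,X\}.\tag{3.1}$$

Call a field $X$ *closed* if $X_1$ is a gradient and $X_2$ is divergence-free. For a square $Q$ and a constant pair $P$, let
$$A_Q(P)=\min\big\{(|X|^2_\psi)_Q:\ X=P+(\nabla\phi,J\nabla\sigma),\ \phi,\sigma\in H^1_0(Q)\big\}.$$
This is a quadratic form in $P$. The Euler–Lagrange equations say that $X^*$ is closed when $X$ is the minimizer.

If $X$ is closed and $X'$ is a competitor for $A_Q(P)$, then $(\{X,X'\})_Q=\{(X)_Q,P\}$. Therefore $A_Q(P)\ge|\{P,P\}|$, and
$$\{(X)_Q,P\}^2\le A_Q(P)\,(|X|_\psi^2)_Q\qquad\text{for closed }X.\tag{3.2}$$

Replacing $\psi$ by $\psi+g$ changes $\ln A_Q(P)$ by at most $\sup_Q|g|$, because $\big|\partial_\psi|X|_\psi^2\big|\le|X|_\psi^2$.

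For $|e|=1$ we have $A_Q(0,e)\le1$. This quantity is invariant under $\psi\mapsto-\psi$, by the substitution $X_1\mapsto-X_1$. It is also invariant under $\psi\mapsto\psi+c$, by $X_2\mapsto X_2+cJX_1$. So for $A_Q(0,e)$ we may replace $\sup_Q|g|$ by $\operatorname{osc}_Qg$, and $L=\infty$ is allowed.

Average over the $n^2$ squares of side $r\ge2$ that tile $Q_{nr}$. The Gaussian Poincaré inequality, (2.4) and $A_Q(P)\le(|P|_\psi^2)_Q$ give
$$\operatorname{Var}\big(\operatorname{avg}_QA_Q(P)\big)\le C|P|^4\frac{(\ln nr)^4}{n^2}\qquad\text{if }r\ge4L\text{ or }P_1=0.\tag{3.3}$$

By invariance in law under quarter turns and under $\psi\mapsto-\psi$,
$$\mathbb EA_{Q_r}(P)=\alpha_r|P_1|^2+\beta_r|P_2|^2.$$
We have $\theta_r:=\sqrt{\alpha_r\beta_r}\ge1$, since $A_Q(P)\ge\{P,P\}$. Gluing minimizers shows that $\alpha_{nr}\le\alpha_r$ and $\beta_{nr}\le\beta_r$.

**Lemma 3.1.** We have $\beta_r\le C/\lambda(r\wedge L)$ for $r\ge1$, and $\alpha_r\le C\lambda(L)$ for $r\ge L\lambda(L)^2$.

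*Proof.* For $c\ge1$ we have $|(X_1,cX_2)|_{c\psi}\le c|X|_\psi$. So we may assume $\varepsilon\le\varepsilon_*$.

Let $L'\le L$, $\lambda=\lambda(L')$ and $r\ge L'\lambda^2$. Apply (I) to $\psi_{L'}$ and to $-\psi_{L'}$. This gives pairs $(e+\nabla\tilde\phi_\pm,\pm(\lambda e+J\nabla\tilde\sigma_\pm))$ with $\mathbb E|\cdot|^2_{\psi_{L'}}\le C\lambda$. Their half sum and half difference have the form $X=P+(\nabla\phi,J\nabla\sigma)$, with $P=(e,0)$ and $P=(0,\lambda e)$ respectively.

Take a cutoff $\chi$ for $Q_r$ with $|\nabla\chi|\le C\lambda/r$, equal to 1 off a set of relative measure $C/\lambda$. The competitor with potentials $\chi\phi,\chi\sigma$ is
$$\chi X+(1-\chi)P+(\phi\nabla\chi,\sigma J\nabla\chi).$$
Since $\mathbb E|P|^2_{\psi_{L'}}=\lambda^2$, its expected energy is at most $C\lambda+C\lambda^4L'^2/r^2\le C\lambda$. Taking $L'=L$ bounds $\alpha_r$.

For $P=(0,\lambda e)$, write $\psi=\psi_{L'}+\psi'$ and add $J\nabla(\psi'\chi\phi)$ to the second component. On passing from $\psi_{L'}$ to $\psi$, the vector $X_2-\psi JX_1$ then changes only by $\chi\phi J\nabla\psi'$. This term has bounded second moment, so $\beta_r\le C/\lambda$. Take $L'=L\wedge\sqrt r$ for large $r$, and use $\beta_r\le1$ otherwise. ∎

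**Proposition 3.2.** Let $L<\infty$ and $N\ge C\ln(2+\ln L)$. There is $r_*\le Le^{CN^2}$ such that every integer multiple $r$ of $r_*$ satisfies
$$\theta_r-1\le e^{-N},\qquad \sqrt{\alpha_r/\beta_r}\asymp\lambda(L).$$

*Proof.* Let $r\ge4L\lambda(L)^2$, $\theta=\theta_r$ and $\Lambda=\sqrt{\alpha_r/\beta_r}$. Since $1/\beta_r\le\Lambda\le\alpha_r$, Lemma 3.1 gives $\Lambda\asymp\lambda(L)$ and $\theta\le C$. We claim that for large integers $n$ and $R=n^5r$,
$$\theta_r-1\le C(\theta_r-\theta_R)+C(\ln R)^C/n.\tag{3.4}$$
This gives $\theta_R-1\le(1-c)(\theta_r-1)+C(\ln R)^C/n$. Iterating $CN$ times with $n=\lceil e^{2N}\rceil$ proves the proposition.

To prove (3.4), let $P=(e,\Lambda e)$ with $|e|=1$. Let $X$ be the minimizer in $Q_R$, and let $\hat X$ be glued from the minimizers in the subsquares of side $r$. By orthogonality,
$$\mathbb E(|X-\hat X|_\psi^2)_{Q_R}=2\theta\Lambda-\alpha_R-\Lambda^2\beta_R\le2\Lambda(\theta_r-\theta_R).\tag{3.5}$$

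Group the small squares into $n^4$ squares $M$ of side $n^3r$. Let $\mu$ be the largest deviation, over $M$, of the form $\operatorname{avg}_{Q\subset M}A_Q$ from its mean. By (3.3), $\mathbb E\mu^2\le C(\ln R)^4/n^2$.

Write $\mathrm{Err}$ for any variable with $\mathbb E|\mathrm{Err}|\le C(\ln R)^C/n$. By minimality, all fields below have mean square at most $C(\ln R+\sup_{Q_R}|\psi|)^C$. By (2.3), such a quantity multiplied by $\mu$ or by $1/n$ is an $\mathrm{Err}$.

Put $V=X-X^*$, $\hat V=\hat X-\hat X^*$, $P_0=(1-\theta)P$, and $|P'|_\Lambda^2=\Lambda|P'_1|^2+\Lambda^{-1}|P'_2|^2$. On a small square $Q$, (3.1) gives $(|\hat V|^2_\psi)_Q=2A_Q(P)-4\Lambda$. Also, $\{(\hat X^*)_Q,\cdot\}$ is the polarization of $A_Q$ at $P$. Together with (3.2) for $V-\hat V$, this yields on each $M$
$$(|\hat V|_\psi^2)_M=4\Lambda(\theta-1)+O(\mu\Lambda^2),\qquad(\hat V)_M=P_0+O(\mu\Lambda),$$
$$|(V-\hat V)_M|_\Lambda^2\le(\theta+C\mu\Lambda)\,(|V-\hat V|_\psi^2)_M.$$

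Let $\rho=n^4r$. Replacing $V$ by its means on the squares $M$ changes $[V]_\rho$ by $O(\langle V\rangle_{2\rho}/n)$. Let $\zeta$ be a cutoff for $Q_{R/4}$ in $Q_{R/2}$. Taking means over $Q_R$, we obtain
$$\big(\zeta\,|[V]_\rho-P_0|^2_\Lambda\big)_{Q_R}\le C(|X-\hat X|_\psi^2)_{Q_R}+\mathrm{Err}.$$

Now $V^*=-V$, so $|V|_\psi^2=-\{V,V\}$. On the other hand $\{P_0,P_0\}=|P_0|_\Lambda^2$, which implies $-\{P',P'\}\le2|P'-P_0|_\Lambda^2$ for every $P'$. Since $V$ is closed, (1.3) gives
$$(\zeta|V|_\psi^2)_{Q_R}=-\big(\zeta\{[V]_\rho,[V]_\rho\}\big)_{Q_R}+\mathrm{Err}\le C(|X-\hat X|^2_\psi)_{Q_R}+\mathrm{Err}.$$
By the triangle inequality the same upper bound holds for $\hat V$, and hence for $\Lambda(\theta-1)$. Take expectations and use (3.5). ∎

## 4. Good scales

Let $R$ be large, and put $k=\ln R$ and $\lambda=\lambda(R\wedge L)\le C\sqrt k$. Define
$$\rho_m=2^{-\lceil(\ln k)^{3^m}\rceil},\qquad m=1,\dots,10.$$
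For large $k$, $\rho_1$ is below any fixed power of $1/k$. Likewise $\rho_{m+1}\le\exp(-C\ln^2\rho_m)$ for any fixed $C$, and $\rho_{10}R\ge R^{3/4}$.

The next proposition fixes a constant $C_*$ and deterministic numbers $\Lambda_2,\Lambda_5\asymp\lambda$. For $k^{-3}\le\delta\le k^{-0.48}$, call $\psi\in\Omega$ **$(R,\delta)$-good** if the following hold on $Q_1$ after rescaling $Q_R$ to $Q_1$.

**(G1)** For $m=2,5$ there is a decomposition $\psi=\psi^{(m)}+\vartheta^{(m)}+\text{const}$ with
$$|\psi^{(m)}|\le k^3,\qquad|\vartheta^{(m)}|\le\delta\lambda,\qquad|\nabla\vartheta^{(m)}|\le k^3/\rho_{m+2}.$$
Moreover $\|[\psi^{(2)}]_{\rho_2}\|_{L^2(Q_{1/2})}\le\rho_3$.

**(G2)** For $m=2,5$, $i=1,2$ and both signs, there are $\phi,\sigma\in H^1$ and $f$, each of $L^2(Q_1)$ norm at most $\rho_{m+1}$, such that $U^i=x_i+\phi$ satisfies
$$(1\pm\psi^{(m)}J)\nabla U^i=\Lambda_me_i+J\nabla\sigma+f.$$

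**(G3)** On each dyadic square of side $\rho_9$, the average of $A_Q(0,e_i)$ over its dyadic subsquares $Q$ of side $\rho_{10}$ is at most $C_*/\lambda$.

**Proposition 4.1.** For $R\ge R_0$ there is $\mathcal G_R\subset\Omega$ with $\mathbb P(\mathcal G_R)\ge1-k^{-2}$ and the following property. Suppose that $\psi\in\mathcal G_R$, $\|g\|_{(R)}\le k$, and
$$\sup_{Q_R}D_sg\le\varepsilon k^{0.01}\quad\text{for all dyadic }s\in[\rho_7R,R].\tag{4.1}$$
Then $\psi+g$ is $(R,k^{-0.48})$-good. If $R\ge L^2$, then (4.1) is automatic and $\psi+g$ is $(R,k^{-3})$-good.

*Proof.* The set $\mathcal G_R$ is defined by the finitely many conditions on $\psi$ imposed below. Each fails with probability $O(k^{-3})$.

*(G1).* Let $L_m=L\wedge\rho_{m+2}R$, and let $s_m\in[\rho_{m+2}R,2\rho_{m+2}R)$ be dyadic. Decompose $\psi+g$ using
$$\psi^{(m)}=\psi_{L_m}+g-g^{s_m},\qquad\vartheta^{(m)}=\psi-\psi_{L_m}+g^{s_m},$$
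where $\vartheta^{(m)}$ is normalized to vanish at 0. By (2.3) we may require
$$\sup_{Q_{2R}}|\psi_{L_m}|\le k^2,\qquad \operatorname{osc}_{Q_R}(\psi-\psi_{L_m})+\rho_{m+2}R\sup_{Q_R}|\nabla(\psi-\psi_{L_m})|\le\varepsilon k^{0.01}.$$
Lemma 2.1 then gives the bounds on $\psi^{(m)}$ and $\nabla\vartheta^{(m)}$.

Telescoping (4.1) gives $|\vartheta^{(m)}|\le\varepsilon k^{0.01}(\ln k)^C$. If $R\le L^2$, then $\varepsilon\le C\lambda k^{-1/2}$, so this is at most $k^{-0.48}\lambda$. If $R\ge L^2$, then $\rho_7R>2L$, so $\vartheta^{(m)}=0$ and the left side of (4.1) vanishes.

After rescaling, $\mathbb E[\psi_{L_2}]_{\rho_2}^2\le C(\rho_4/\rho_2)^2$, and (2.4) gives $\|g-g^{s_2}\|_{L^2(Q_1)}\le Ck^2\rho_4$. Markov's inequality yields the last condition of (G1).

*(G2).* Apply Proposition 3.2 to $\psi_{L_m}$ with $e^{-N}=\rho_{m+1}^3$. We obtain a grid of rescaled side $d\in[\frac12\rho_{m+1}^2,\rho_{m+1}^2]$ for which $\theta-1\le\rho_{m+1}^3$. Let $\Lambda_m=\sqrt{\alpha/\beta}$ for this grid.

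Define $\phi,\sigma$ by gluing the minimizers for $\psi_{L_m}$ with $P=(e_i,\pm\Lambda_me_i)$. By (3.1), the residual for $g=0$ has expected mean square $2\Lambda_m(\theta-1)$ on each grid square. So we may require its norm to be at most $\frac12\rho_{m+1}$.

By minimality, $(|\nabla\phi|^2+|\nabla\sigma|^2)_Q\le k^C$ on every grid square. Poincaré's inequality gives $\|\phi\|_{L^2}+\|\sigma\|_{L^2}\le k^Cd$. Adding $g$ changes the residual by $\pm(g-g^{s_m})J\nabla U^i$, whose norm is at most $k^Cd$ by (2.4).

*(G3).* For $g=0$, use Lemma 3.1, (3.3) and a union bound over $\rho_9^{-2}$ squares. Adding $g$ changes $A_Q(0,e_i)$ by at most $\operatorname{osc}_Qg$. By (2.4), each average changes by at most $Ck^2\rho_{10}/\rho_9$. ∎

## 5. Solutions at a good scale

This section is deterministic and uses the rescaled variables. For $\xi\in\mathbb R^2$, let $v_\xi\in H_0^1(Q_1)$ solve $\Delta v_\xi=-\nabla\cdot(\psi J\xi)$.

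**Proposition 5.1.** Let $\psi$ be $(R,\delta)$-good with $R$ large, and let $u\in H^1(Q_1)$ be a solution. Put $S^2=\lambda^{-1}(|\nabla u|^2)_{Q_1}$ and $\hat\delta=\delta\ln^3k$. There is a vector $\xi$ with $|\xi|\le CS$ for which the following hold. In both statements, $Q$ and $Q'$ are squares of side at least $k^{-20}$.

(i) If $Q\subset Q_s$ and $s\le\frac1{20}$, then
$$|(\nabla u)_Q-\xi|\le C(s+\hat\delta)S,\qquad\big|[|\nabla u|^2]_s(0)-\Lambda_5|\xi|^2\big|\le C\lambda(s+\hat\delta)S^2.$$

(ii) If $Q,Q'\subset Q_{k^{-15}}$, then
$$(\nabla u)_{Q'}-(\nabla u)_Q=\Lambda_2^{-1}\big((\nabla v_\xi)_{Q'}-(\nabla v_\xi)_Q\big)+O(\hat\delta^2S).$$

*Proof.* Pointwise statements refer to points of $Q_{7/8}$. The fluxes $q^{(m)}=(1+(\psi^{(m)}+\vartheta^{(m)})J)\nabla u$ are divergence-free.

**Step 1: two basic bounds.** Let $\chi$ be one of $\pm\psi,\pm\psi^{(2)},\pm\psi^{(5)}$, up to a constant. If $(1+\chi J)\nabla v-h$ is divergence-free and $\rho\in\{\rho_5,\rho_8\}$, then
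$$|[\nabla v]_\rho|\le C\lambda^{-1/2}\big\langle|\nabla v|+|h|\big\rangle_{2\rho}.\tag{5.1}$$
Indeed, $\vartheta^{(m)}$ oscillates by at most 1 on squares of side $\rho_{10}$, so (G3) holds for $\chi$ up to a constant factor. Apply (3.2) to $X=(\nabla v,(1+\chi J)\nabla v-h)$ and $P=(0,e_i)$. By Cauchy–Schwarz, on each dyadic square $M$ of side $\rho_9$,
$$|(\nabla v)_M|^2\le C\lambda^{-1}(|\nabla v|^2+|h|^2)_M.$$
Replacing $\nabla v$ by these means changes $[\nabla v]_\rho$ by at most $C(\rho_9/\rho)\langle\nabla v\rangle_{2\rho}$. This proves (5.1).

The functions of (G2) at level $m$ satisfy
$$\langle\nabla U^i\rangle_{8\rho_m}\le C\sqrt\lambda.\tag{5.2}$$
To see this, multiply $|\nabla U^i|^2=\nabla U^i\cdot(\Lambda_me_i+J\nabla\sigma+f)$ by the square of a cutoff at scale $\rho_m$. In the terms $\nabla\phi\cdot e_i$ and $\nabla U^i\cdot J\nabla\sigma$, move the derivative of $\phi$ or $\sigma$ onto the cutoff. Then absorb, using $\rho_{m+1}\le\rho_m^2$.

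**Step 2: the coarse flux.** Let $\rho=\rho_m$ and $\rho'=\rho_{m+3}$. Suppose that $|\vartheta|\le2\delta\lambda$, $|\nabla\vartheta|\le2k^3/\rho_{m+2}$, and that
$$j=(1\pm\psi^{(m)}J+\vartheta J)\nabla v-h$$
is divergence-free. Take $U^i$ at level $m$ with the opposite sign. Then
$$j\cdot(e_i+\nabla\phi)=\nabla v\cdot(\Lambda_me_i+J\nabla\sigma+f)+\vartheta J\nabla v\cdot\nabla U^i-h\cdot\nabla U^i.$$
Mollify at scale $\rho$, moving the derivatives of $\phi$ and $\sigma$ onto the kernel. The terms with $\phi,\sigma,f$ are at most $Ck^3\rho^{-2}\rho_{m+1}\langle|\nabla v|+|h|\rangle_\rho$. In the $\vartheta$ term use (1.3) at scale $\rho'$, with $\zeta=\vartheta\,\eta_\rho(x-\cdot)$. With (5.2) we obtain
$$[j-\Lambda_m\nabla v]_\rho\cdot e_i=\big[\vartheta J[\nabla v]_{\rho'}\cdot[\nabla U^i]_{\rho'}\big]_\rho+O\big(k^{-10}\langle\nabla v\rangle_{2\rho}+k\langle h\rangle_{2\rho}\big).\tag{5.3}$$

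Take $m=5$, and suppose that (5.1) applies to $v$. It also applies to $U^i$, so
$$|[j-\Lambda_5\nabla v]_{\rho_5}|\le C\delta\sqrt\lambda\,\langle\nabla v\rangle_{2\rho_5}+Ck\langle h\rangle_{2\rho_5}.\tag{5.4}$$
In particular this holds for $v=u$, $j=q^{(5)}$ and $h=0$.

**Step 3: second-order accuracy.** Estimate (5.4) also holds for $v=x_i+\phi$ at level 2, with $h=f$ and $\vartheta=\pm(\vartheta^{(5)}-\vartheta^{(2)})$. Constants in the stream function do not matter, because $J\nabla v$ is divergence-free. Hence
$$\Lambda_5\Delta[\phi]_{\rho_5}=\nabla\cdot G\quad\text{with}\quad\langle G\rangle_{4\rho_2}\le C\delta\lambda.$$
Caccioppoli's inequality and $\|\phi\|_{L^2}\le\rho_3$ give $\langle[\nabla\phi]_{\rho_5}\rangle_{2\rho_2}\le C\delta$. Insert this and (5.1) in (5.3), with $m=2$ and $v=u$:
$$[q^{(2)}]_{\rho_2}=\Lambda_2[\nabla u]_{\rho_2}+\big[\vartheta^{(2)}J[\nabla u]_{\rho_5}\big]_{\rho_2}+O\big(\delta^2\sqrt\lambda\,\langle\nabla u\rangle_{2\rho_2}\big).\tag{5.5}$$

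**Step 4: a local energy bound.** Let $\mathcal N_s(G)$ be the supremum of $(|G|^2)_Q^{1/2}$ over squares $Q\subset Q_s$ of side $\rho_1$. If $\Delta w=\nabla\cdot G$ in $Q_s$, write $w=\bar w+w'$, where $\nabla w'=\nabla\Delta^{-1}\nabla\cdot(1_{Q_s}G)$ and $\bar w$ is harmonic in $Q_s$. Then
$$\|\nabla w'\|_{L^2}\le\|G\|_{L^2(Q_s)},\qquad\mathcal N_s(\nabla w')\le C\ln^3k\;\mathcal N_s(G).\tag{5.6}$$
For the second bound, use $L^2$ boundedness on neighbouring squares and the kernel bound $C|x-y|^{-2}$ on the others.

Put $M(s)=\lambda^{-1/2}\mathcal N_s(\nabla u)$. Let $\frac12\le s<s'\le\frac34$ with $s'-s\ge k^{-3}$. Use the decomposition on $Q_{(s+s')/2}$ with
$$w=[u]_{\rho_5},\qquad G=[\nabla u-\Lambda_5^{-1}q^{(5)}]_{\rho_5}.$$
By (5.4), $\mathcal N(G)\le C\delta M(s')$. By (5.1) and (5.4), $\|\nabla\bar w\|_{L^2}\le CS$. Thus on $Q_{(3s+s')/4}$, both $[\nabla u]_{\rho_5}$ and $\Lambda_5^{-1}[q^{(5)}]_{\rho_5}$ have $\mathcal N$-norm at most $CS/(s'-s)+C\hat\delta M(s')$.

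Since $|\nabla u|^2=\nabla u\cdot q^{(5)}$, estimate (1.3) with a cutoff at scale $\rho_1$ gives
$$M(s)\le\frac{CS}{s'-s}+\frac12M(s').$$
Iterate this with increments $1/(8i^2)$ for $1\le i\le k$, and finish with $M(\frac34)\le S/\rho_1$. We get $M(\frac12)\le CS$.

Use the decomposition once more, on $Q_{1/4}$, and set $\xi=\nabla\bar w(0)$. For $\rho_1\le s\le\frac18$,
$$\mathcal N_s\big([\nabla u]_{\rho_5}-\xi\big)+\mathcal N_s\big(\Lambda_5^{-1}[q^{(5)}]_{\rho_5}-\xi\big)\le C(s+\hat\delta)S.\tag{5.7}$$
Mollifying a function at a scale $\rho\le\rho_2$ changes its mean over $Q$ by at most $Ck^{40}\rho^{1/2}$ times its $L^2$ norm. So (5.7) and (1.3) give (i).

**Step 5: proof of (ii).** Work on $Q_{k^{-3}}$. By (5.7) and (G1), the middle term of (5.5) equals $[\psi]_{\rho_2}J\xi+\text{const}$, up to an error of $\mathcal N$-norm at most $C\lambda\delta\hat\delta S$. Taking the divergence, we find that $w=[u-\Lambda_2^{-1}v_\xi]_{\rho_2}$ satisfies
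$$\Delta w=\nabla\cdot G,\qquad\mathcal N_{k^{-3}}(G)\le C\delta\hat\delta S.$$
By (5.6), $\mathcal N_{k^{-3}}(\nabla w')\le C\hat\delta^2S$. Also $\|\nabla\bar w\|_{L^2}\le Ck^3S$, so $|\nabla^2\bar w|\le Ck^9S$ on $Q_{k^{-3}/2}$. Hence $\nabla\bar w$ oscillates by at most $Ck^{-6}S\le C\delta^2S$ on $Q_{k^{-15}}$. ∎

## 6. One dyadic step

We return to the original units. Given large $r$, define $R$ by $r=Rk^{-17}$, where $k=\ln R$. Tile the centered square of side $\lfloor k^2\rfloor r$ by squares $Q$ of side $r$, and split each $Q$ into four quarters $Q'$. Write $\operatorname{avg}$ for the average over all pairs $Q'\subset Q$.

Define matrices $Z=Z_{Q'}$ by $Z\xi=(\nabla v_\xi)_{Q'}-(\nabla v_\xi)_Q$, where now $v_\xi\in H_0^1(Q_R)$. Put
$$\nu_r=1_{r\le L}\frac{\varepsilon^2\ln2}{2\Lambda_2^2}\le\frac Ck,\qquad\omega_r=k^{-6/5}+k^{-1}\min\Big(\frac rL,\frac Lr\Big)^2.$$
Note that
$$\sum_{n\ge0}\omega_{2^nr}\le C(\ln r)^{-1/5}.\tag{6.1}$$

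**Lemma 6.1.** There is an event $\mathcal B_r$, a union of boundedly many events $\{Y>k^{0.004}\}$ with $Y\in\mathrm{Lip}_R$, outside which $\psi$ is $(R,k^{-0.48})$-good and, for all $\xi$,
$$\Lambda_2^{-2}\operatorname{avg}|Z\xi|^2=(\nu_r+O(\omega_r))|\xi|^2,\qquad\Lambda_2^{-2}\operatorname{avg}(\xi\cdot Z\xi)^2=(\tfrac14\nu_r+O(\omega_r))|\xi|^4.$$

*Proof.* The variable $\mathrm{dist}_R(\psi,\mathcal G_R)$ is 1-Lipschitz with median zero, so its mean is bounded. When it is below $k^{0.005}$, goodness follows from (2.5) and Proposition 4.1.

For a matrix $B$ with $|B|\le2$, let $Y_B=(\operatorname{avg}(B:Z)^2)^{1/2}$. This is a seminorm in $\psi$. Poincaré's inequality and the $H^2$ estimate give
$$Y_B^2\le Ck^{-4}\sum_i\int_{Q_R}|\nabla^2v_{e_i}|^2\le C\varepsilon^2k^{-4}\|\psi\|_{(R)}^2.$$
So $Y_B=\|Y_B\|_{L^2(\mathbb P)}+O(\varepsilon k^{-1.9})$ outside two events of the stated form. By polarization, finitely many $B$ suffice.

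To compute $\|Y_B\|_{L^2(\mathbb P)}$, compare $v_\xi$, for $|\xi|=1$, with the whole-plane Gaussian solution having stationary Hessian. Normalize the gradient of the latter to have mean zero on $Q_R$. The difference is harmonic in $Q_R$, and its gradient has expected mean square $O(\varepsilon^2k)$ there. So the replacement changes $\|Y_B\|_{L^2(\mathbb P)}$ by $O(\varepsilon k^{-14})$.

The gradient of the whole-plane solution has symbol $\mathsf m(\kappa)\xi=-\hat\kappa(\hat\kappa\cdot J\xi)$, where $\hat\kappa=\kappa/|\kappa|$. With $\chi(\kappa)=\int_{Q_1}e^{i\kappa\cdot x}dx$, the corresponding value of $\mathbb EY_B^2$ is
$$\varepsilon^2\int_{1/L<|\kappa|\le1}(B:\mathsf m(\kappa))^2\big(\chi(r\kappa/2)^2-\chi(r\kappa)^2\big)\frac{d\kappa}{2\pi|\kappa|^2}.$$
The difference of squares is $O(\min(|r\kappa|^2,|r\kappa|^{-2}))$. By Frullani's formula, its integral against $d|\kappa|/|\kappa|$ along a full ray is $\ln2$. So the expression equals $\varepsilon^21_{r\le L}\ln2$ times the angular mean of $(B:\mathsf m)^2$, up to an error $C\varepsilon^2(r^{-2}+\min(r/L,L/r)^2)$.

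After division by $\Lambda_2^2$, this error is $O(\omega_r)$. Indeed $\varepsilon^2/\Lambda_2^2\le C/k$ if $r\le L^2$, and $(L/r)^2\le1/r$ otherwise. Finally, the angular means of $|\mathsf m\xi|^2$ and $(\xi\cdot\mathsf m\xi)^2$ are $\frac12|\xi|^2$ and $\frac18|\xi|^4$. ∎

**Lemma 6.2.** Suppose that $\mathcal B_r$ does not occur. Let $u$ be a solution in $Q_R$, with $S$ and $\xi$ as in Proposition 5.1. Let $\operatorname{Re}z=p\ge1$ and $|\operatorname{Im}z|\le1$. Then
$$\operatorname{avg}|(\nabla u)_{Q'}|^{2z}=(1+\gamma(z)\nu_r)\operatorname{avg}|(\nabla u)_Q|^{2z}+O(\omega_rS^{2p}).\tag{6.2}$$
The same holds for $p=0$ if $|\xi|\ge cS>0$.

*Proof.* Let $D=(\nabla u)_{Q'}-(\nabla u)_Q$. Here $\hat\delta\le k^{-0.47}$, and Proposition 5.1 gives
$$|D|+|(\nabla u)_Q-\xi|\le C\hat\delta S,\qquad D\otimes D=\Lambda_2^{-2}Z\xi\otimes Z\xi+O(\hat\delta^3S^2).$$
Expand $\Phi=|\cdot|^{2z}$ around $(\nabla u)_Q$. The linear term averages to exactly zero over the four quarters.

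Suppose first that $p\ge1$ and $|\xi|>k^{-1/10}S$, or that $p=0$ and $|\xi|\ge cS$. Then $|\nabla^3\Phi|\le Ck^{1/10}S^{2p-3}$ within distance $C\hat\delta S$ of $\xi$. Up to an error $Ck^{1/10}\hat\delta^3S^{2p}$, the mean increment of $\Phi$ is
$$\operatorname{avg}\Big(z|\xi|^{2z-2}|D|^2+2z(z-1)|\xi|^{2z-4}(\xi\cdot D)^2\Big)=\gamma(z)\nu_r\Phi(\xi)+O(\omega_rS^{2p}),$$
by Lemma 6.1. Replacing $\Phi(\xi)$ by $\Phi((\nabla u)_Q)$ costs $C\hat\delta S^{2p}/k$.

Suppose instead that $p\ge1$ and $|\xi|\le k^{-1/10}S$. Then $\operatorname{avg}|D|^2\le C\omega_rS^2$, and $|\nabla^2\Phi|\le CS^{2p-2}$ on the relevant ball. Also $\nu_r|(\nabla u)_Q|^{2p}\le Ck^{-6/5}S^{2p}$. This again gives (6.2). ∎

## 7. Concentration under powers of the energy

Write $\mathcal E_r(x)=(|\nabla u|^2)_{Q_r(x)}$ and $\mathcal E_r=\mathcal E_r(0)$. Let $p,A\ge1$ and $N\in\mathbb N$. Call a random function $u$ **$(p,A,N)$-admissible** if:

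- $(\nabla\psi,\nabla u)$ is stationary and $|\mathbb E\nabla u|=1$;
- $\|\mathcal E_1\|_{L^{2p}(\mathbb P)}\le2^{AN}$;
- there is a solution $u'$ in $Q_{2^{3N}}$ such that $H=\int_{Q_{2^{3N}}}|\nabla u-\nabla u'|^2$ satisfies $\|H\|_{L^p(\mathbb P)}\le2^{-N}$.

In this section $u$ is admissible. Constants may depend on $A$, but not on $N$. Jensen's inequality gives $1\le\mathbb E\mathcal E_R^p\le C\,\mathbb E\mathcal E_r^p$ for $R\ge r$, with $C=1$ when $R/r$ is an integer.

**Proposition 7.1.** For $R_0\le R\le2^N$, $Y\in\mathrm{Lip}_R$ and $0\le t\le\sqrt N$,
$$\mathbb E[\mathcal E_R^p;\,Y>t]\le Ce^{-ct^2}\,\mathbb E\mathcal E_R^p.$$

*Proof.* For integers $n,h$ let
$$\pi(n,h)=\sup_{Y\in\mathrm{Lip}_{2^n}}\mathbb E[\mathcal E_{2^n}^p;\,Y>2\sqrt h].$$
Fix an integer $K\ge pA+8p+8$. We claim that if $n,h\ge n_0$ and $n+h\le3N$, then
$$\pi(n,h)\le C2^{-3h/8}\,\mathbb E\mathcal E_{2^{n+h}}^p+2\cdot4^{ph}\,\pi(n+h,K^2h).\tag{7.1}$$

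Let $R=2^{n+h}$ and $Y\in\mathrm{Lip}_{2^n}$. Let $x$ range over $2^n\mathbb Z^2\cap Q_{R/2}$, and put $Y_x=Y(\psi(x+\cdot))$. By stationarity, we must bound
$$\mathbb E\operatorname{avg}_x\mathcal E_{2^n}(x)^p\,1_{Y_x>2\sqrt h}.$$

The set $\mathcal G=\bigcap_{i\ge n}\mathcal G_{2^i}$ has probability at least $\frac12$. Consider
$$Y'=\max_x\mathrm{dist}_R(\psi(x+\cdot),\mathcal G),\qquad Y''=\operatorname{avg}_x\min\{1,(Y_x-2\sqrt h+1)_+\}.$$
By (2.2), their Lipschitz constants for $\|\cdot\|_{(R)}$ are at most $C$ and $C2^{-h}$. By (2.1), $\mathbb EY'\le C\sqrt h$ and $\mathbb EY''\le2^{-h}$. Hence, outside two events of the form $\{\tilde Y>2K\sqrt h\}$ with $\tilde Y\in\mathrm{Lip}_R$,
$$Y'<CK\sqrt h,\qquad\operatorname{avg}_x1_{Y_x>2\sqrt h}\le Y''\le2^{-h/2}.\tag{7.2}$$
On those two events use $\mathcal E_{2^n}(x)\le4^h\mathcal E_R$. This produces the last term of (7.1).

Now assume (7.2) and fix $x$. Then $\psi(x+\cdot)=\psi'+g$ with $\psi'\in\mathcal G$ and $\|g\|_{(R)}\le CK\sqrt h$. Call $i\in[n,n+h)$ bad if $\psi'+g$ is not good at scale $2^i$. By Proposition 4.1, a bad $i$ satisfies one of the following:

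- $i\le CK\sqrt h$;
- $\sup_{Q_R}D_{2^j}g>c\varepsilon j^{0.01}$ for some $j\in[i-(\ln i)^C,i]$.

Each such $j$ is at least $n/2$ and accounts for at most $C(\ln j)^C$ indices $i$. By (2.5), the number $n_{\rm bad}$ of bad indices is therefore at most $CK\sqrt h+CK^2hn^{-0.01}$.

Let $\mathcal E'$ denote the energies of $u'$, and fix an integer $l\ge6$. At a good index, Proposition 5.1(i) gives $\mathcal E'_{2^{i-l}}(x)\le C_0\mathcal E'_{2^i}(x)$ once $n_0$ is large, with $C_0$ independent of $l$. At every index, $\mathcal E'_{2^{i-1}}(x)\le4\mathcal E'_{2^i}(x)$. Descending from $n+h-1$ to $n$, we get
$$\mathcal E'_{2^n}(x)\le C_0^{h/l}\,4^{\,1+l+n_{\rm bad}}\,\mathcal E'_R\le2^{h/(8p)}\mathcal E'_R,$$
if we choose first $l$ and then $n_0$ large. Thus $\mathcal E_{2^n}(x)^p\le C2^{h/8}(\mathcal E_R^p+H^p)$. Together with (7.2) and $\mathbb EH^p\le1$, this proves (7.1).

We now show by downward induction on $h$ that
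$$\pi(n,h)\le2^{-h/4}\,\mathbb E\mathcal E_{2^n}^p\qquad\text{for }n_0\le h\le N,\quad n_0\le n\le N+h.\tag{7.3}$$
If $Kh\le N$, the induction hypothesis gives
$$\pi(n+h,K^2h)\le\pi(n+h,Kh)\le2^{-Kh/4}\mathbb E\mathcal E_{2^n}^p.$$
If $Kh>N$, Cauchy–Schwarz and (2.1) give
$$\pi(n+h,K^2h)\le2^{pAN}e^{-K^2h}\le2^{-Kh/4}.$$
In both cases (7.1) implies (7.3). The proposition follows by rounding $R$ up to a power of 2 and taking $h=\lfloor t^2/4\rfloor$. ∎

Define $m_z(r)=\mathbb E|(\nabla u)_{Q_r}|^{2z}$.

**Proposition 7.2.** Let $r_0\le r\le2^{N/2}$, and let $R$ be as in §6. For $\operatorname{Re}z=p$ and $|\operatorname{Im}z|\le1$,
$$\big\|[|\nabla u|^2]_r(0)-\Lambda_5|(\nabla u)_{Q_r}|^2\big\|_{L^p(\mathbb P)}\le Ck^{-1/4}\|\mathcal E_R\|_{L^p(\mathbb P)},\tag{7.4}$$
$$\mathbb E\mathcal E_R^p\asymp\lambda(r\wedge L)^p\,m_p(r),\tag{7.5}$$
$$m_z(r/2)=(1+\gamma(z)\nu_r)\,m_z(r)+O(\omega_r\,m_p(r)).\tag{7.6}$$
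If also $r'=2^nr\le2^{N/2}$, then
$$\sum_{j=1}^n\nu_{2^jr}=\ln\frac{\lambda(r'\wedge L)}{\lambda(r\wedge L)}+O(1),\qquad\frac{m_p(r)}{m_p(r')}\asymp\Big(\frac{\lambda(r'\wedge L)}{\lambda(r\wedge L)}\Big)^{\gamma(p)}.\tag{7.7}$$

*Proof.* Outside $\mathcal B_r$, apply Proposition 5.1(i) and Lemma 6.2 to $u'$. All quantities whose expectations we need are homogeneous of degree $2p$ in modulus, and are bounded by $k^C\mathcal E_R^p$. Two further errors arise.

- The event $\mathcal B_r$ contributes at most $k^C\exp(-ck^{0.008})\,\mathbb E\mathcal E_R^p$, by Proposition 7.1.
- Replacing $u'$ by $u$ costs at most $k^C\,\mathbb E[H^{1/2}(\mathcal E_R+H)^{p-1/2}]\le k^C2^{-N/2}\,\mathbb E\mathcal E_R^p$.

Since $k\le N$, both errors are smaller than $\mathbb E\mathcal E_R^p$ times any fixed power of $1/k$.

Proposition 5.1(i) now gives (7.4), and also $\lambda^pm_p(r)\le C\,\mathbb E\mathcal E_R^p$. Conversely, $[|\nabla u|^2]_r(0)\ge c\,\mathcal E_{r/2}$, and the $L^p$ norm of $\mathcal E_{r/2}$ is at least $c\|\mathcal E_R\|_{L^p}$. Absorbing the right side of (7.4) completes (7.5). Taking expectations in (6.2), and using stationarity and (7.5), gives (7.6).

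By (7.6), (6.1) and $\nu_r^2\le C\omega_r$,
$$\ln\frac{m_p(r)}{m_p(r')}=\gamma(p)\sum_{j=1}^n\nu_{2^jr}+O(1).$$
The function $u$ is also $(1,A,N)$-admissible. For $p=1$, the left side of (7.5) does not depend on $r$, and $\gamma(1)=1$. This identifies the sum and proves (7.7). ∎

## 8. Proofs of the theorems

For Theorem A, let $L<\infty$ and $\nabla u=F_Le$ with $|e|=1$. Write $S_R,\xi_R$ for the quantities of Proposition 5.1 at scale $R$.

**Lemma 8.1.** For large $R$, with probability at least $1-Ck^{-2}$, the scale $R$ is good and $|\xi_R|\ge cS_R>0$. Moreover, $\mathcal E_1$ has finite moments of every order.

*Proof.* Fix a small $s>0$, and suppose that $R$ and $sR$ are both good. For large $R$, Proposition 5.1(i) gives
$$S_{sR}^2\le C_1(|\xi_R|^2+sS_R^2),\qquad|\xi_{sR}-\xi_R|\le C\hat\delta S_R,\tag{8.1}$$
with $C_1$ independent of $s$. For the second bound, compare both vectors with the mean of $\nabla u$ over $Q_{k^{-4}R}$.

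Choose $s\le1/(4C_1)$, and call $R$ *flat* if $0<S_R^2\le4C_1|\xi_R|^2$. By (8.1), flatness passes from $R$ to $sR$.

Suppose that all the scales $R_j=s^{-j}R$, $j\ge0$, are good. By Proposition 4.1 and (2.1), this has probability at least $1-Ck^{-2}$. By the ergodic theorem, $S_{R_j}^2\to\lambda_L/\lambda(L)>0$. The first inequality in (8.1) then shows that $R_j$ is flat for large $j$. Hence every $R_j$ is flat, which proves the first claim.

Now let $R\ge L^2$. With probability at least $1-Ce^{-ck^2}$, every $R_j$ is good with $\delta=(\ln R_j)^{-3}$. The relative increments of $\xi_{R_j}$ in (8.1) are then summable, so $\mathcal E_R\le C\lambda_L$. Therefore $\mathbb P(\mathcal E_1>C\lambda_LR^2)\le Ce^{-c\ln^2R}$ for all large $R$. ∎

Thus $u$ is $(p,1,N)$-admissible, with $u'=u$, for every $p\ge1$ and all sufficiently large $N$. So Propositions 7.1 and 7.2 hold with no upper restriction on $R$, $r$ or $t$.

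### Proof of Theorem A(a)

By the ergodic theorem and Lemma 8.1, $m_p(r')\to1$ as $r'\to\infty$. So (7.7) gives
$$m_p(r)\asymp\big(\lambda(L)/\lambda(r\wedge L)\big)^{\gamma(p)}\qquad(r\ge r_0).$$

Let $B_R^*=\sup_{Q_R}|\nabla\psi|$. The interior gradient estimate, on a disc of radius comparable to $1/(1+B_R^*)$, gives
$$|\nabla u(x)|^2\le CR^2(1+B_R^*)^2\,\mathcal E_R\qquad(x\in Q_{R/2}).\tag{8.2}$$
By (2.5) with $s=1$, $B_R^*$ is $C$-Lipschitz for $\|\cdot\|_{(R)}$. Its mean is bounded for fixed $R$.

Take $R$ associated with $r_0$. Proposition 7.1 and (7.5) give $\mathbb E|\nabla u|^{2p}\le C\,\mathbb E\mathcal E_R^p\le Cm_p(r_0)$. Jensen's inequality gives $\mathbb E|\nabla u|^{2p}\ge m_p(r)\ge m_p(2r)$ for all $r>0$. This covers the pointwise moment and the range $r<r_0$. Summing over $e=e_1,e_2$ proves (a). ∎

### Proof of Theorem A(b)

Fix $t\in\mathbb R$ and put $z=p+it/\sqrt\tau$. For $p=0$, set $m_0=1$ and define $|0|^{2z}=1$. Then (7.6) also holds for $p=0$, by Lemmas 6.2 and 8.1, since the exceptional events have probability $O(k^{-2})$.

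Let $\Psi(r)=m_z(r)/m_p(r)$. We have $|\Psi|\le1$ and $\Psi(r)\to1$ as $r\to\infty$. Also
$$\Psi(r/2)=e^{(\gamma(z)-\gamma(p))\nu_r}\Psi(r)+O(\omega_r),\qquad\gamma(z)-\gamma(p)=\frac{it(p+\frac12)}{\sqrt\tau}-\frac{t^2}{2\tau}.$$
The multipliers have modulus at most 1. By (6.1) and (7.7), for fixed large $r$ and $\tau\to\infty$,
$$e^{-it(p+\frac12)\sqrt\tau}\,\Psi(r)=e^{-t^2/2}+o(1)+O\big((\ln r)^{-1/5}\big).\tag{8.3}$$

It remains to pass from $(\nabla u)_{Q_r}$ to $F_L(0)$. Let $x$ be an independent point with density $\eta_r$. Let $\mathbb Q_0$ be the law of $(\psi,x)$, and let $\mathbb Q_1=\lambda_L^{-1}|\nabla u(x)|^2\,\mathbb Q_0$. By stationarity and isotropy, the law of $|F_L(x)|$ under $\mathbb Q_p$ is that of $|F_L(0)|$ under $\mathbb P_p$.

By (7.4), the $\psi$-marginal of $\mathbb Q_1$ is within $Ck^{-1/4}$ in total variation of $\mathbb Q'=|(\nabla u)_{Q_r}|^2\,\mathbb P/m_1(r)$. So, up to $O(k^{-1/4})$, $\Psi(r)$ is the characteristic function of $\tau^{-1/2}\ln|(\nabla u)_{Q_r}|^2$ under $\mathbb Q_p$.

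Consider the three ratios
$$\frac{|F_L(x)|^2}{|\nabla u(x)|^2},\qquad\frac{|\nabla u(x)|^2}{\mathcal E_R},\qquad\frac{\mathcal E_R}{|(\nabla u)_{Q_r}|^2}.$$
We show that for fixed $r$ their logarithms are tight under $\mathbb Q_p$, uniformly in $\varepsilon$ and $L$, outside an event of probability $O(k^{-1/4})$. Letting $\tau\to\infty$ and then $r\to\infty$ in (8.3) will then prove (b). The first ratio is at least 1, and the third is at least $(r/R)^2$.

*Case $p=1$.* For any $V\ge0$ and $M>0$,
$$\mathbb Q_1(|\nabla u(x)|^2\le V/M)\le\frac{\mathbb E_{\mathbb Q_0}V}{M\lambda_L}.$$
Taking $V=|F_L(x)|^2$ bounds the first ratio from above. Taking $V=\mathcal E_R$ bounds the second from below. The second is bounded from above by (8.2) and Proposition 7.1, because the $\psi$-marginal of $\mathbb Q_1$ has density at most $C_r\mathcal E_R/\lambda_L$. For the third, (7.5) gives
$$\mathbb Q'\big(|(\nabla u)_{Q_r}|^2\le\mathcal E_R/M\big)\le C_r/M.$$

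*Case $p=0$.* By isotropy, $\mathbb P(|F_Le|<|F_L|/M)\le C/M$. On the event of Lemma 8.1, the third ratio is at most $C_r$. By (8.2), the second ratio is bounded from above in probability.

For its lower bound, fix $M$ and consider all solutions in $Q_R$ with $B^*_R\le M$, $\mathcal E_R=1$ and third ratio at most $C_r$. Modulo constants, they form a precompact family in $C^1_{\rm loc}(Q_R)$. Every limit is a nonconstant solution of an equation with bounded drift, so by (II) its critical set is null. Hence the measure of $\{x\in Q_r:|\nabla u(x)|\le s\}$ tends to 0 as $s\to0$, uniformly over the family. Since $B_R^*$ is tight, the proof is complete. ∎

### Proof of Theorem A(c)

Let $u_R$ be the vector-valued solution in the disc $B_R$ with boundary values $x$. Let $|e|=1$ and $|c|<R$. By the maximum principle, every component of $\{e\cdot u_R>c\}$ reaches the boundary arc $\{e\cdot x>c\}$. So this set is connected, and the same holds for $\{e\cdot u_R<c\}$.

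By (II) and the Jordan curve theorem, this is impossible if $e\cdot u_R$ has an interior critical point at level $c$. Thus $\det\nabla u_R$ never vanishes. Its mean over $B_R$ is 1, so it is positive.

Write $F_L=\mathrm{id}+\nabla\phi$, with $\phi$ of mean zero on $B_R$. By the ergodic theorem and Rellich's theorem, $R^{-1}\phi(R\,\cdot)\to0$ in $L^4(B_1)$. Let $\chi$ be a cutoff for $B_{(1-s)R}$ in $B_R$. The energy estimate for $u_R-x-\chi\phi\in H^1_0(B_R)$ gives
$$(|\nabla u_R-F_L|^2)_{B_R}\le C\Big(|a|^2\big((1-\chi)^2|\nabla\phi|^2+|\phi|^2|\nabla\chi|^2\big)\Big)_{B_R}.$$
Both $a$ and $F_L$ have fourth moments. Hence the right side tends to 0 as $R\to\infty$ and then $s\to0$. So $(|\det\nabla u_R-\det F_L|)_{B_R}\to0$. The ergodic theorem now gives $\mathbb E(\det F_L)_-=0$ and $\mathbb E\det F_L=1$. ∎

### Proof of Theorem B

Take $L=\infty$ and $|e|=1$. The field $v(t,x)=e\cdot(\bar X_t(x)-x)$ is stationary and solves
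$$\partial_tv-\nabla\cdot a\nabla v=e\cdot b,\qquad v(0,\cdot)=0.$$
Since $b$ is divergence-free, the annealed law of $b(X_t)$ is that of $b(0)$. So $\|v(t)\|_{L^q(\mathbb P)}\le C_qt$ for every $q<\infty$.

Split $\psi=\psi_T+(\psi-\psi_T)$. For $t\le2T$, the energy identity gives
$$\tfrac12\tfrac d{dt}\mathbb Ev^2+\mathbb E|\nabla v|^2\le\|\psi_T\|_{L^2(\mathbb P)}\|\nabla v\|_{L^2(\mathbb P)}+CT^{-1}\|v\|_{L^2(\mathbb P)}.$$
Hence $\mathbb Ev(t)^2\le CT(1+\ln T)$.

Let $u=\frac1T\int_Ie\cdot\bar X_t\,dt$, where $I=(t_1,t_2)$. Then $\mathbb E\nabla u=e$ and
$$\nabla\cdot a\nabla u=h:=\big(v(t_2)-v(t_1)\big)/T.$$
Interpolating the two bounds on $v$ gives $\|h\|_{L^{2p}(\mathbb P)}\le CT^{-c}$ for some $c=c(p)>0$. Caccioppoli's inequality gives $\|\mathcal E_1\|_{L^{2p}(\mathbb P)}\le CT^2$.

Let $u'$ be the solution in $Q_{2^{3N}}$ with the boundary values of $u$. The energy estimate and Poincaré's inequality give
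$$H\le C2^{6N}\int_{Q_{2^{3N}}}h^2,\qquad\text{so}\qquad\|H\|_{L^p(\mathbb P)}\le C2^{12N}T^{-2c}.$$
Thus, for large $T$, $u$ is $(p,A,N)$-admissible with $N=\lfloor c'\ln T\rfloor$, where $c'$ and $A$ depend only on $p$.

We have $\lambda(2^{N/2})\asymp\lambda(T)$, and $m_p(r)\ge m_p(2r)\ge1$ for all $r>0$. So (7.7) gives
$$m_p(r)\ge c\max\big\{1,\lambda(T)/\lambda(1+r^2)\big\}^{\gamma(p)}\qquad(r>0).$$
For bounded $T$, this already follows from $m_p\ge1$.

Finally, $(\partial_iu)_{Q_r}$ is an average of the difference quotients $(u(y+re_i)-u(y))/r$. By Jensen's inequality, stationarity and isotropy, the left side of (1.2) is at least $c\,m_p(|x|)$. In the same way, $\mathbb E(\frac1T\int_I|\nabla\bar X_t|^2dt)^p\ge m_p(1)$. ∎
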